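\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\qb}[2]{\binom{#1}{#2}_q}
\newcommand{\cy}[1]{\langle #1\rangle}
\newcommand{\mat}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}
\newcommand{\ci}[1]{{\bf\cite{#1}}}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\eprf}{\hfill$\Box$\medskip}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{\bf The critical groups of the $q$-analog of the $n$-cube and of the dual polar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

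\begin{abstract}
Let $M_q(n)$ be the weighted adjacency matrix of the lattice of subspaces of $\F_q^n$ introduced by Ghosh and Srinivasan, who found its eigenvalues and counted the associated rooted spanning trees. We determine the critical group that underlies this count. We also determine the critical groups of the dual polar graphs, in all six families, for every rank and every $q$. More generally, if $A$ is any of these adjacency matrices and $\mu$ is any integer, we find the Smith normal form of $\mu I-A$ at every prime not dividing $q$.
\end{abstract}

\section{Introduction}

The spectrum of a regular graph gives the number of its spanning trees. This number is the order of a finite abelian group, the {\em critical} (or {\em sandpile}) {\em group}, and the spectrum does not in general give the group. For that one needs the Smith normal form of the Laplacian, which is known for few families of graphs (see \ci{si}, and \ci{b,csx,gmmy} for the $n$-cube). This paper finds it for two $q$-analogs of the $n$-cube: the weighted subspace lattice and the dual polar graphs.

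Let $q$ be a power of a prime $p$ and let $n\geq1$. Put $(j)_q=(q^j-1)/(q-1)$ for $j\in\Z$, and $(j)_q!=(1)_q\cdots(j)_q$ for $j\ge0$. Write $B_q(n)$ for the lattice of subspaces of $\F_q^n$. Ghosh and Srinivasan \ci{gs} introduced the $B_q(n)\times B_q(n)$ matrix
$$M_q(n)(X,Y)=\begin{cases}1&\text{if $X$ covers $Y$,}\\ q^{\dim X}&\text{if $Y$ covers $X$,}\\0&\text{otherwise.}\end{cases}$$
They showed that its eigenvalues are $(n-k)_q-(k)_q$, with multiplicity $\qb nk$, and deduced a product formula for a weighted count of rooted spanning trees.

For an integer matrix $A$ with constant row sum $\theta_0$, let $K(A)$ be the torsion subgroup of $\coker(\theta_0I-A)$. The order of $K(M_q(n))$ is the weighted count of the trees rooted at the zero subspace. To describe the group we need some notation.

Fix a prime $\ell\neq p$, let $v$ be the $\ell$-adic valuation, and set $\nu(j)=v((j)_q)$. Let $P_1$ be the least positive integer with $\nu(P_1)>0$. The {\em places} are $P_0=1$ and $P_i=P_1\ell^{i-1}$, $i\geq1$. For $d\ge1$ let $P(d)$ be the largest place dividing $d$. A {\em term} is a positive multiple of some $P_i$ that is less than $P_{i+1}$. Every positive integer has a unique mixed radix expansion into terms,
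$$\lambda=\lambda_0+\lambda_1+\cdots+\lambda_k,\qquad P(\lambda_0)>P(\lambda_1)>\cdots>P(\lambda_k).$$
Define Laurent polynomials in $z$ by
$$\chi_d=\frac{z^d-z^{-d}}{z-z^{-1}},\quad Z_d=z^d+z^{-d},\quad \zeta=Z_1,\quad
\Theta_\lambda=\chi_{\lambda_0}Z_{\lambda_1}\cdots Z_{\lambda_k},\quad G_n=\sum_{j=0}^n\qb nj z^{2j-n}.$$
As a polynomial in $\zeta$, $\Theta_\lambda$ is monic of degree $\lambda-1$. So the $\Theta_\lambda$ form a basis of $\Z[\zeta]$.

Given a sequence $\phi(i)$, $i\in\Z$, and a {\em center} $c\in\frac12\Z$, put
\begin{equation}\label{kappa}
\kappa(d)=v\left(\frac{\phi(a)\phi(a+1)\cdots\phi(a+d-1)}{(d-1)_q!}\right),\qquad a=\left\lceil c-\frac{d-1}2\right\rceil.
\end{equation}
For $\epsilon\in\{\pm1\}^k$ let $d_i=\lambda_0+\epsilon_1\lambda_1+\cdots+\epsilon_i\lambda_i$. Starting from $e_k=\kappa(d_k)$, define
\begin{equation}\label{minmax}
e_{i-1}=\begin{cases}\max\{\kappa(d_{i-1}),\;e_i\}&\text{if }\epsilon_i=1,\\
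\min\{\kappa(d_{i-1}),\;e_i+\nu(\lambda_{i-1})-\nu(\lambda_i)\}&\text{if }\epsilon_i=-1,\end{cases}
\end{equation}
and set $e(\epsilon)=e_0$. Writing $\cy e=\Z/\ell^e\Z$ and $\cy\infty=\Z_\ell$, define
\begin{equation}\label{T}
T(\lambda,c)=\bigoplus_{\epsilon\in\{\pm1\}^k}\Big(\cy{e(\epsilon)}\oplus\bigoplus_{j=1}^{\lambda_0-1}\cy{\nu(j)}\Big).
\end{equation}

\begin{theorem}\label{cube}
The order of $K(M_q(n))$ is prime to $p$. For $\ell\neq p$, take $\phi(i)=(i)_q(1+q^{n-i})$ and write $G_n=\sum_\lambda m_\lambda\Theta_\lambda$. Then $m_\lambda\geq0$ and
$$\Z_\ell\oplus\big(\Z_\ell\otimes K(M_q(n))\big)\;\cong\;\bigoplus_\lambda T(\lambda,n/2)^{m_\lambda}.$$
\end{theorem}

The vertices of a {\em dual polar graph} of rank $n$ are the maximal totally singular subspaces of a nondegenerate quadratic, alternating or Hermitian form of Witt index $n$ over $\F_q$. Two are adjacent if they meet in dimension $n-1$. Put $\rho=\sqrt q$. There are six families (see Section 9.4 of \ci{bcn}), each with a parameter $t$:
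$$\begin{array}{c|cccccc}
\text{type}&D_n&{}^2A_{2n-1}&C_n&B_n&{}^2A_{2n}&{}^2D_{n+1}\\\hline
t&1&\rho&q&q&\rho^3&q^2\end{array}$$
For even $q$ the graphs $B_n$ and $C_n$ are isomorphic, so we take $q$ odd in type $B_n$. The eigenvalues are $\theta_k=t(n-k)_q-(k)_q$, $0\le k\le n$. For $M_q(n)$ we set $t=1$.

For $r\geq0$ let $m=\lfloor r/2\rfloor$ and
$$a_m=q^{m(m-1)}\prod_{i=1}^m(q^{2i-1}-1),\qquad h_r=\rho^{\binom r2}\prod_{i=1}^r(\rho^i+(-1)^i),\qquad h_{-1}=0.$$
These count the nondegenerate alternating forms on $\F_q^{2m}$ and the nondegenerate Hermitian forms on $\F_q^r$. Define $\Pi_r\in\Z[s,\zeta]$ by the following table.
$$\renewcommand{\arraystretch}{1.45}
\begin{array}{l|l|l}
\text{type}&r&\Pi_r\\\hline
D_n&\text{even}&a_m\\
&\text{odd}&0\\\hline
{}^2A_{2n-1}&\text{even}&h_r\\
&\text{odd}&h_rs\\\hline
C_n&\text{even}&a_mq^m\big(1+\frac{q^m-1}2(1+s^2)\big)\\
B_n&\text{even}&a_mq^m\big(1+\frac{q^m-1}2s\zeta\big)\\
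C_n,\;B_n&\text{odd}&a_mq^{2m}(q^r-1)s\\\hline
{}^2A_{2n}&\text{even}&h_r\rho^r\big(1+\frac{\rho^r-1}{\rho+1}(s\zeta+(\rho-1)s^2)\big)+h_{r-1}q^{r-1}(q^r-1)s^2\\
&\text{odd}&h_r\rho^r\big(\rho s+\frac{\rho^r-\rho}{\rho+1}(s^2\zeta+(\rho-1)s)\big)+h_{r-1}q^{r-1}(q^r-1)s\\\hline
{}^2D_{n+1}&\text{even}&a_mq^r\big(1+(q^m-1)(s\zeta+(q-1)s^2)\big)+a_mq^{r-1}(q^r-1)s^2\\
&&\qquad+\;a_mq^r\frac{(q^m-1)(q^m-q)}{2(q+1)}s^2(\zeta^2+2q-2)\\
&\text{odd}&a_mq^{3m}(q+1)(q^r-1)\big(s+\frac{q^m-1}2s^2\zeta\big)
\end{array}$$
Set
$$\cX_n=\sum_{r=0}^n\qb nr\,\Pi_r\,G_{n-r}.$$

\begin{theorem}\label{polar}
Let $A$ be the adjacency matrix of a dual polar graph of rank $n$. The order of $K(A)$ is prime to $p$. For $\ell\neq p$, take $\phi(i)=(i)_q(1+tq^{n-i})$ and write $\cX_n=\sum_{\delta,\lambda}m_{\delta,\lambda}s^\delta\Theta_\lambda$. Then $m_{\delta,\lambda}\geq0$ and
$$\Z_\ell\oplus\big(\Z_\ell\otimes K(A)\big)\;\cong\;\bigoplus_{\delta,\lambda}T\big(\lambda,(n+\delta)/2\big)^{m_{\delta,\lambda}}.$$
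\end{theorem}

The closest earlier results that we know concern graphs of diameter two. Pantangi and Sin \ci{ps} found the Smith and critical groups of the collinearity graphs of polar spaces. By duality this covers the dual polar graphs $B_2$, $C_2$, ${}^2A_3$ and ${}^2D_3$. Ducey and Sin \ci{ds} treated the Grassmann graph of lines.

Our method is not confined to the Laplacian. For a sequence $\phi$, let $P_*$ be the least $j$ for which some product of $j$ consecutive values of $\phi$ has valuation less than $v((j)_q!)$. If there is no such $j$, as in the two theorems above, let $P_*=\infty$. For $\lambda\geq P_*$ replace (\ref{T}) by
\begin{equation}\label{Tstar}
T(\lambda,c)=\Big(\cy{\kappa(P_*)}\oplus\bigoplus_{j=1}^{P_*-1}\cy{\nu(j)}\Big)^{2^k\lambda_0/P_*}.
\end{equation}

\begin{theorem}\label{shift}
Let $A$ be $M_q(n)$ or the adjacency matrix of a dual polar graph, let $\mu\in\Z$, and let $\ell\ne p$. Then $\Z_\ell\otimes\coker(\mu I-A)$ is the direct sum in Theorem \ref{cube} or Theorem \ref{polar}, formed with $\phi(i)=\mu-t(n-i)_q+(i)_q$. If $t>1$, the $p$-part of the Smith group $\coker A$ is cyclic of order $t$.
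\end{theorem}

Thus the Smith group is also completely determined in five of the six families. We do not determine its $p$-part for $M_q(n)$ and $D_n$.

In Section 2 we split all these matrices, $\ell$-adically, into blocks of one standard kind. Over the complex numbers, the passage from dual polar graphs to subspace lattices appears in Stanton \ci{st} and, for type $C_n$, in Bernard, Cramp\'e and Vinet \ci{bcv}. Our blocks are $q$-analogs of the triangular form of the $n$-cube used by Chandler, Sin and Xiang \ci{csx}. In Section 3 we reduce the study of the blocks to a $2\times2$ matrix of divided powers, and in Section 4 we find their Smith forms. The theorems are deduced in Section 5.

The $\Theta_\lambda$ are the characters of the indecomposable tilting modules for quantum $SL_2$ (see \ci{d,stwz}). This suggested the form of the answer, but the proofs do not use tilting theory.

\section{A decomposition of the adjacency operator}

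Let $\cO$ be the ring of Witt vectors of $\overline{\F}_\ell$. It is a complete discrete valuation ring with maximal ideal $\ell\cO$ and algebraically closed residue field. The group algebra of a finite $p$-group over $\cO$ is a product of matrix algebras. The {\em exponents} of a square matrix over $\cO[1/\ell]$ are the valuations of the diagonal entries of its Smith form. For an integer matrix they are the same over $\cO$ as over $\Z_\ell$. Similarity always means similarity over $\cO$.

Define graded free $\cO$-modules $V_b$, each with an operator $U$ of degree one, as follows. Let $V_0=\cO$ in degree $0$, with $U=0$. Let $V_{b+1}=V_b\oplus V_b$, with the degrees in the second copy raised by one, and with operator $\left[\begin{smallmatrix}U&0\\I&qU\end{smallmatrix}\right]$. Put $U^{(j)}=U^j/(j)_q!$. On $V_{b+1}$ this operator is
\begin{equation}\label{divU}
\mat{U^{(j)}}0{U^{(j-1)}}{q^jU^{(j)}},
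\end{equation}
so by induction $U^{(j)}$ has entries in $\cO$. We write $\deg$ for the degree operator.

Put $\theta^{(r)}_k=t(r-k)_q-(k)_q$. An {\em $r$-block} is an operator
$$H_r(j,b)=U+\theta^{(r)}_{j+\deg}\quad\text{on }V_b,$$
and its {\em weight} is $s^{2j+b-r}\zeta^b$. Conjugation by $u^{\deg}$ shows that $U$ may be multiplied by a unit $u$ without changing the similarity class. We say that an operator {\em has $r$-weight} $F$ if it is similar to a direct sum of $r$-blocks whose weights add up to $F$.

\begin{theorem}\label{dec}
The matrix $M_q(n)$ has $n$-weight $G_n$. The adjacency matrix of a dual polar graph of rank $n$ has $n$-weight $\cX_n$.
\end{theorem}

The proof consists of three lemmas. Let ${\sf U}$ and ${\sf D}$ be the up and down operators on $\cO[B_q(m)]$, which send a subspace to the sum of its upper and lower covers. Fix $r$. For an operator $C$ on a free module $N$, define $C^{[m]}$ on $\cO[B_q(m)]\otimes N$ to act on $X\otimes N$, where $\dim X=k$, as
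\begin{equation}\label{lift}
{\sf U}+tq^{r+k-1}{\sf D}+(t-1)(k)_q+q^kC.
\end{equation}
For $t=1$, $r=0$, $N=\cO$ and $C=0$ this is $M_q(m)$.

\begin{lemma}\label{gr}
If $C$ has $r$-weight $F$ then $C^{[m]}$ has $(r+m)$-weight $FG_m$.
\end{lemma}

\pf We use Srinivasan's decomposition (\ci{s}; see Sections 3 and 4 of \ci{gs}). It writes $\cO[B_q(m+1)]$ as the direct sum of $\cO[B_q(m)]$, a second copy $\vartheta\,\cO[B_q(m)]$, and $q^m-1$ copies of $\cO[B_q(m-1)]$. Dimensions are raised by one in all summands but the first. For $X\in B_q(m)$ of dimension $k$, the up and down operators of $B_q(m+1)$ act by
\begin{align*}
\text{up:}&\quad X\mapsto{\sf U}X+\vartheta X,&&\vartheta X\mapsto q\,\vartheta{\sf U}X,\\
\text{down:}&\quad X\mapsto{\sf D}X,&&\vartheta X\mapsto q^{m-k}X+\vartheta{\sf D}X,
\end{align*}
and on each copy of $\cO[B_q(m-1)]$ they act as $q{\sf U}$ and ${\sf D}$. The result is stated over $\mathbb C$ in \ci{s,gs}. It holds over $\cO$ because, up to powers of $q$, its basis vectors are the nonzero projections of orbit representatives onto the characters of an abelian $p$-group.

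Substituting in (\ref{lift}), we find that $C^{[m+1]}$ is similar to the direct sum of
$$\mat{C^{[m]}}{tq^{r+m}}{I}{qC^{[m]}+t-1}$$
and $q^m-1$ copies of $qC^{[m-1]}+t-1$.

Let $H=H_i(j,b)$. Since $q\theta^{(i)}_k+t-1=\theta^{(i+2)}_{k+1}$, the operator $qH+t-1$ is similar to $H_{i+2}(j+1,b)$, which has the same weight as $H$. Next put $\gamma=-tq^{i-j-\deg}$. From $U\gamma=q\gamma U$ and $(q-1)\theta_k^{(i)}+t-1=tq^{i-k}-q^k$ we get
$$\mat I{-\gamma}0I\mat H{tq^i}I{qH+t-1}\mat I\gamma0I=\mat{H-\gamma}0I{qH+t-1+\gamma}=H_{i+1}(j,b+1),$$
whose weight is $\zeta$ times that of $H$. The lemma follows by induction from the Goldman--Rota recurrence $G_{m+1}=\zeta G_m+(q^m-1)G_{m-1}$ (see \ci{gs}). \eprf

We now put coordinates on a dual polar graph. Let $E=\F_q^n$. In the Hermitian case a bar denotes $x\mapsto x^\rho$, and otherwise it denotes the identity. Write the underlying space as $E\oplus W\oplus E'$, where $E'$ is the space of bar-linear forms on $E$ and $W$ is anisotropic. Thus $\dim W$ is $1,1,2$ in types $B_n,{}^2A_{2n},{}^2D_{n+1}$, and is $0$ otherwise. On vectors $(x,w,\xi)$ the quadratic, Hermitian or alternating form is
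$$\xi(x)+Q(w),\qquad\xi(x')+(w,w')+\overline{\xi'(x)},\qquad\text{or}\qquad\xi(x')-\xi'(x).$$
In the quadratic case $(w,w')=Q(w+w')-Q(w)-Q(w')$.

For a vector space $X$ let $N_X$ be the set of pairs $(f,\beta)$, with $f:X\to W$ linear and $\beta$ a sesquilinear form on $X$, satisfying respectively
$$\beta(x,x)+Q(fx)=0,\qquad\beta(x,x')+(fx,fx')+\overline{\beta(x',x)}=0,\qquad\beta(x,x')=\beta(x',x).$$
This is a group under
$$(f,\beta)(f',\beta')=\big(f+f',\;\beta+\beta'-(f'\,\cdot\,,f\,\cdot\,)\big),$$
of order $t^kq^{\binom k2}$ if $\dim X=k$. Pullback along a linear map is a homomorphism, and restriction to a subspace is surjective. For a nonzero linear form $\eta\in X^*$ let $N(\eta)\subseteq N_X$ be the pullback of $N_{\F_q}$ along $\eta$. It has order $t$ and depends only on the projective point $[\eta]$. Let $C_X$ be the sum over all $[\eta]$ of the nonidentity elements of $N(\eta)$, acting on the functions $N_X\to\cO$ by right translation.

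Call an irreducible representation of $N_X$ {\em primitive} if it does not factor through restriction to a proper subspace. For $\dim R=r$ let $C_{(r)}$ be the restriction of $C_R$ to the sum of the primitive isotypic components.

\begin{lemma}\label{red}
The adjacency matrix $A$ is similar to the direct sum, over $0\leq r\leq n$, of $\qb nr$ copies of $C_{(r)}^{[n-r]}$.
\end{lemma}

\pf A vertex whose projection to $E$ is $X$ meets $W\oplus E'$ in the annihilator of $X$, since $W$ is anisotropic. So it equals
$$\{(x,fx,\xi):x\in X,\ \xi|_X=\beta(x,\cdot)\}$$
for a unique $g=(f,\beta)\in N_X$, and every pair $(X,g)$ occurs. The vertices $(X,g)$ and $(X',g')$ meet in dimension
$$n-\dim(X+X')+\dim\{x\in X\cap X':fx=f'x,\ \beta(x,\cdot)=\beta'(x,\cdot)\text{ on }X\cap X'\}.$$
Hence they are adjacent in just two cases. In the first, one of $X,X'$ covers the other and $g,g'$ agree on the smaller. In the second, $X=X'$ and the last space displayed is a hyperplane $\ker\eta$. By the group law and the defining equations, this says that $1\neq g^{-1}g'\in N(\eta)$.

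Let $K_X$ be the kernel of $N_E\to N_X$. Then $K_XK_{X'}=K_{X\cap X'}$. Indeed, for $g\in K_{X\cap X'}$, pull $g|_{X'}$ back along a projection $E\to X'$ that maps $X$ into $X\cap X'$. The result lies in $K_X$ and agrees with $g$ on $X'$. So each irreducible representation of $N_E$ comes from a primitive representation of $N_R$ for a unique $R$, and the functions on $N_X$ are the direct sum of the primitive parts belonging to the subspaces $R\subseteq X$.

Fix $R$ of dimension $r$, and consider its primitive part in all $X\supseteq R$, with $\dim X=r+k$. Adjacencies of the first kind act by inflation and by summation over the fibers of restriction. They give ${\sf U}+tq^{r+k-1}{\sf D}$ on the lattice of subspaces of $E/R$. Exactly $(k)_q$ points $[\eta]$ of $X^*$ vanish on $R$, and each point of $R^*$ has $q^k$ extensions. So $C_X$ acts as $(t-1)(k)_q+q^kC_{(r)}$. This is (\ref{lift}). \eprf

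\begin{lemma}\label{prim}
The operator $C_{(r)}$ has $r$-weight $\Pi_r$.
\end{lemma}

\pf In this proof $\theta_j$ means $\theta_j^{(r)}$, and $m=\lfloor r/2\rfloor$. We have three cases.

\medskip
(a) $W=0$. The group $N_R$ is abelian. In types $D_n$, $C_n$, ${}^2A_{2n-1}$ its characters correspond respectively to the alternating, quadratic and Hermitian forms $\omega$ on $R^*$. The primitive ones correspond to nondegenerate forms. A character is trivial on $N(\eta)$ exactly when $\eta$ is singular for $\omega$, so its eigenvalue is
\begin{equation}\label{sing}
t\cdot\#\{\text{singular points of }\omega\}-(r)_q.
\end{equation}
We use the standard counts of forms and their singular points. In type $D_n$ we need $r=2m$, and get $0=\theta_m$ with multiplicity $a_m$. In type ${}^2A_{2n-1}$ we get $\gamma_r:=((-\rho)^r-1)/(\rho+1)=\theta_{\lceil r/2\rceil}$ with multiplicity $h_r$. In type $C_n$ with $r=2m$ we get $q^m-1=\theta_m$ and $-q^m-1=\theta_{m+1}$, with multiplicities $a_mq^m(q^m\pm1)/2$. In type $C_n$ with $r$ odd we get $-1=\theta_{m+1}$ with multiplicity $a_mq^{2m}(q^r-1)$. These agree with the table.

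\medskip
Now let $W\neq0$. The calculations that follow are of the kind used for the Weil representation \ci{g}. The pairs $(0,\beta)$ form a central subgroup of $N_R$ with quotient $R^*\otimes W$. As in (a), a character of this subgroup is an alternating or Hermitian form $\omega$ on $R^*$. Let $i=\dim\operatorname{rad}\omega$. The commutator pairing on $R^*\otimes W$ has radical $\operatorname{rad}\omega\otimes W$. By the Stone--von Neumann theorem, exactly $|W|^i$ irreducible representations lie over $\omega$, each of degree $|W|^{(r-i)/2}$.

Suppose that $r-i=2k$. Fix a nontrivial additive character $\psi$ of $\F_q$. For a suitable basis $u_1,u_1',\ldots,u_k,u_k',z_1,\ldots,z_i$ of $R$, these representations act on functions $h$ on $W^k$ by
$$\big(\pi(f,\beta)h\big)(x)=\psi\Big(\sum_{j=1}^k\big((fu_j',x_j)-\beta(u_j',u_j)\big)+\sum_{j=1}^i(fz_j,w_j)\Big)\,h(x_1+fu_1,\ldots,x_k+fu_k),$$
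where $w_1,\ldots,w_i\in W$. (The formula respects the group law and gives distinct representations with the right degree and central character.) If $r-i=2k+1$, which happens only in the Hermitian case, we add a basis vector $z_0$ and tensor with an irreducible representation $\pi_0$ of degree $\rho$ of $N_{\F_qz_0}$.

If $\pi$ factors through a subspace, its central character forces that subspace to contain all $u_j,u_j'$, and $z_0$ if present. It follows from the formula that $\pi$ is primitive exactly when $w_1,\ldots,w_i$ are linearly independent. Each $\pi$ occurs in the regular representation as often as its degree.

We shall use two simple facts. A $2\times2$ matrix with eigenvalues $\theta_j,\theta_{j+1}$ that is not scalar modulo $\ell$ is similar to $H_r(j,1)$. The all ones matrix $J_d$, $d\geq2$, is similar to the direct sum of $\left[\begin{smallmatrix}0&0\\1&d\end{smallmatrix}\right]$ and a zero matrix.

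\medskip
(b) Types $B_n$ and ${}^2D_{n+1}$. The elements in $C_R$ are $(\eta w,-Q(w)\eta\otimes\eta)$, where $0\neq\eta\in R^*$ and $w$ runs over representatives of the points of $W$. Fix $w$ and sum over all $\eta$, including $0$. Summing over the values $\eta(z_j)$ gives zero unless $w\perp w_1,\ldots,w_i$. Summing over $\eta(u_j')$ forces $\eta(u_j)=-(w,x_j)/Q(w)$. Thus
$$\pi(C_R)=-(\dim W)_q+q^{k+i}\sum_{[w]\perp w_1,\ldots,w_i}{\sf r}_w,$$
where ${\sf r}_w$ is the reflection in $w$, acting diagonally on $W^k$.

In type $B_n$ with $i=0$, the reflection has one fixed point and $(q^m-1)/2$ transpositions. This gives weight $1+\frac{q^m-1}2s\zeta$, occurring $a_mq^m$ times. For $i=1$ we get the scalar $-1=\theta_{m+1}$, on a space of total rank $(r)_qa_m(q-1)q^{2m}$.

In type ${}^2D_{n+1}$ we have $\theta_j+q+1=(r+2-j)_q-(j)_q$. For $i=2$ we get the scalar $\theta_{m+1}$, of weight $s^2$, on a space of total rank
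$$\qb r2a_{m-1}(q^2-1)(q^2-q)q^{2r-4}=a_mq^{r-1}(q^r-1).$$
For $i=1$ there is one reflection, with $q^m$ fixed points. This gives weight $q^ms+\frac{q^{2m}-q^m}2s^2\zeta$, occurring $(r)_qa_m(q^2-1)q^{2m}$ times.

The case $i=0$ occurs $a_mq^r$ times. The $q+1$ reflections form the nontrivial coset of the rotation subgroup of the dihedral group $O(W)$. We sort the orbits of this group on $W^m$ by the dimension of the span of $x_1,\ldots,x_m$. The zero orbit has weight $1$. In dimension one there are $q^m-1$ orbits. On each, the sum of the reflections is $J_{q+1}$, giving weight $s\zeta+(q-1)s^2$. In dimension two there are $(q^m-1)(q^m-q)/(2(q+1))$ regular orbits. On each, the sum is the adjacency matrix of $K_{q+1,q+1}$. This is the dual polar graph $D_2$, which has $2$-weight $\zeta^2+2q-2$ by (a) and Lemmas \ref{gr} and \ref{red}. Multiplying by $q^m$ and subtracting $q+1$ gives $r$-weight $s^2(\zeta^2+2q-2)$.

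\medskip
(c) Type ${}^2A_{2n}$. Take $W=\F_q$ with $(w,w')=w\overline{w'}$. The elements of $C_R$ with $f=0$ contribute the scalar (\ref{sing}), with $\rho$ in place of $t$. This is $\gamma_r$ if $i=0$, and $\rho-1+q\gamma_{r-1}$ if $i=1$. The other elements are $(\eta,\alpha\,\eta\otimes\bar\eta)$ with $\eta\neq0$ and $\alpha+\bar\alpha=-1$. There are $\rho$ values of $\alpha$, and $\alpha\mapsto u=-\alpha/\bar\alpha$ is a bijection onto the nonidentity elements of the group $\Sigma=\{u:u\bar u=1\}$.

Fix $\alpha$ and sum over all $\eta$. For $i=1$ the sum is zero, so $\pi(C_R)=q\gamma_{r-1}-1=\theta_{m+1}$. This occurs on a space of total rank $h_{r-1}q^{r-1}(q^r-1)$.

Let $i=0$. Summing over $\eta(u_j')$ forces $\eta(u_j)=x_j/\bar\alpha$. The sum is therefore $q^k$ times the operator $h(x)\mapsto h(ux)$, tensored, if $r$ is odd, with $\tau_\alpha=\sum_{x\in\F_q}\pi_0(x,\alpha x\bar x)$. Put $\iota=\alpha+\alpha'+1$, so that $\bar\iota=-\iota$. The group law gives
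$$\tau_\alpha\tau_{\alpha'}=\sum_{x,y\in\F_q}\pi_0\big(y,\;\iota x\bar x-\alpha'x\bar y+\overline{\alpha'}\,\bar xy+\alpha'y\bar y\big).$$
If $\iota=0$, that is, if $uu'=1$, only $y=0$ contributes and the product is $\rho^2$. Otherwise we complete the square in $x$. The resulting Gauss sum is $-\rho$, and the product is $-\rho\,\tau_{\alpha\alpha'/\iota}$, where $\alpha\alpha'/\iota$ corresponds to $uu'$. Hence $u\mapsto-\tau_\alpha/\rho$, $1\mapsto I$ is a representation of $\Sigma$. The sum of its values is zero, because $\pi_0$ sums to zero over the noncentral elements and so $\sum_\alpha\tau_\alpha=\rho$.

For both parities of $r$ we conclude that
$$\pi(C_R)=\gamma_r-\rho+(-\rho)^r\sum_{u\neq1}u=\theta_{m+1}+(-\rho)^r\sum_{u\in\Sigma}u$$
on an $\cO[\Sigma]$-module of rank $\rho^r$ over $\cO$. This occurs $h_r\rho^r$ times. The part supported on $W^k\setminus\{0\}$ is a free $\cO[\Sigma]$-module, and $\sum u$ acts on each regular summand as $J_{\rho+1}$. The number $\theta_{m+1}+(-\rho)^r(\rho+1)$ is $\theta_m$ for even $r$ and $\theta_{m+2}$ for odd $r$. So a regular summand has weight $s\zeta+(\rho-1)s^2$ or $s^2\zeta+(\rho-1)s$, respectively. The part supported at $0$ has weight $1$ or $\rho s$. Adding up gives $\Pi_r$. \eprf

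Theorem \ref{dec} follows from Lemmas \ref{gr}, \ref{red} and \ref{prim}.

\section{Graded matrices of divided powers}

We begin with some arithmetic. We have $\nu(j)=0$ unless $P_1\mid j$, and lifting the exponent gives $\nu(P_1j)=\nu(P_1)+v(j)$. So $\nu(\pm d)=\nu(P(d))$, the function $\nu$ increases strictly on the places, and
\begin{equation}\label{leg}
v((j)_q!)=\sum_{i\geq1}\big(\nu(P_i)-\nu(P_{i-1})\big)\lfloor j/P_i\rfloor.
\end{equation}
In particular $\qb{i+j}i$ is a unit whenever $i$ and $j$ add without a carry in the mixed radix system. Two such cases will recur:
\begin{equation}\label{units}
\qb{d+j}j\ \text{ for }0\le j<P(d),\qquad\qb{d-g+j}j\ \text{ for a term $g\le P(d)$ and }0\le j<g.
\end{equation}

Next we record two facts about $V_b$. Let $y_i$, $i\in\Z$, be nonzero elements of a field containing $\cO$, and put $L_a=U+q^{\deg}y_{a+\deg}$. For $a\leq a'$ set
$$F(a,a')=L_aL_{a+1}\cdots L_{a'-1},\qquad\Phi(a,a')=y_ay_{a+1}\cdots y_{a'-1},$$
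and let $F(a',a)$ and $\Phi(a',a)$ be their inverses.

\begin{lemma}\label{prod}
For every $m\in\Z$, the component of $F(a,a+m)$ from degree $k$ to degree $k+j$ is
$$(m)_q(m-1)_q\cdots(m-j+1)_q\;q^{k(m-j)}\;\Phi(a+k+j,\,a+k+m)\;U^{(j)}.$$
\end{lemma}

\pf This holds for $m=0$. Since $(j)_q+q^j(m-j+1)_q=(m+1)_q$, the stated expression satisfies $F(a-1,a+m)=L_{a-1}F(a,a+m)$. This recurrence determines it in both directions. \eprf

\begin{lemma}\label{flag}
Let $M=V_{2h}$, $h\geq1$, and $T=\sum_jq^{\binom j2}U^{(j)}$. Then $M=M_{\leq h}+TM_{[1,h]}$, where subscripts indicate ranges of degrees.
\end{lemma}

\pf We prove two statements for $M=V_b$.

(i) $M=TM_{\leq a}+M_{<b-a}$ for every integer $a$.

(ii) For $0\leq a\leq b$, some $x\in M_{\leq a}$ with degree zero coordinate $1$ has $Tx\in M_{\leq b-a}$.

\noindent By (\ref{divU}), the operator $T$ on $V_{b+1}$ is $(x_0,x_1)\mapsto(Tx_0,\,T'(x_0+x_1))$, where $T'=q^{\deg}Tq^{-\deg}$.

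Statement (i) is clear for $b=0$. Given $(m_0,m_1)\in V_{b+1}$, choose by induction $x$ of degree at most $a$ with $T'x=m_1$ in degrees $\geq b-a$. Then choose $x_1$ of degree at most $a-1$ with $Tx_1=Tx-m_0$ in degrees $\geq b-a+1$. The image of $(x-x_1,x_1)$ agrees with $(m_0,m_1)$ in degrees $\ge b+1-a$, which proves (i). Statement (ii) is clear for $a=0$, and if $x$ serves for $(b,a)$ then $(x,-x)$ serves for $(b+1,a+1)$.

Now let $b=2h$. By (i), $M=TM_{\le h-1}+M_{\le h}$. By (ii) with $a=h$, $TM_0\subseteq M_{\le h}+TM_{[1,h]}$. \eprf

Let $y$ be an indeterminate. Put $y^{(j)}=y^j/(j)_q!$ for $j\geq0$ and $y^{(j)}=0$ for $j<0$. A {\em graded matrix} has integer labels on its rows and columns, and its entry in a row labeled $i$ and a column labeled $j$ lies in $\cO y^{(j-i)}$. Products of graded matrices with matching labels are graded. Two graded matrices $\Psi,\Psi'$ are {\em equivalent} if $R\Psi=\Psi'C$, where $R,C$ and their inverses are graded.

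Define linear maps by $\sigma y^{(j)}=q^jy^{(j)}$ and $\partial y^{(j)}=y^{(j-1)}$. They satisfy $\partial(ff')=(\partial f)f'+(\sigma f)\partial f'$. Put
$$\Delta\Psi=\mat\Psi0{\partial\Psi}{\sigma\Psi},$$
with the labels of the second set of rows and columns raised by one. Then $\Delta$ is multiplicative. Up to the order of rows and columns, $\Delta^b(y)=U+q^{\deg}y$ on $V_b$. By Lemma \ref{prod}, the component of $\Delta^b(y^{(d)})$ from degree $k$ to degree $k+j$ is
\begin{equation}\label{Delta}
q^{k(d-j)}\,U^{(j)}\,y^{(d-j)}.
\end{equation}

For the rest of this section fix $d\geq1$ and a term $g\leq P(d)$. For $0\le b\leq g$ with $b\equiv g\pmod2$, let $\Psi_b$ be $\Delta^b(y^{(d)})$ with its row labels running from $(g-b)/2$ to $(g+b)/2$. The column labels are larger by $d$. This matrix is triangular, with unit multiples of $y^{(d)}$ on the diagonal. Let
$$\Omega=\mat{y^{(d)}}0{y^{(d-g)}}{y^{(d)}},$$
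with row labels $0,g$ and column labels $d,d+g$. Write $Z_g=\zeta^g+\sum_{b<g}n_b\zeta^b$, and put
$$Q^+=\bigoplus_{n_b>0}\Psi_b^{\oplus n_b},\qquad Q^-=\bigoplus_{n_b<0}\Psi_b^{\oplus(-n_b)}.$$

\begin{theorem}\label{rigid}
The graded matrices $\Psi_g\oplus Q^+$ and $\Omega\oplus Q^-$ are equivalent.
\end{theorem}

The proof adapts a standard principle of representation theory: an object without self-extensions has an open orbit. Let $E(\Psi,\Psi')$ be the module of graded matrices with the rows of $\Psi'$ and the columns of $\Psi$, modulo those of the form $R\Psi-\Psi'C$ with $R,C$ graded. It is additive in each argument and unchanged by equivalence.

\begin{lemma}\label{ext}
Let $h=(b+b')/2$. The module $E(\Psi_b,\Psi_{b'})$ is cyclic, and it is zero if $\qb{d+h}h$ is a unit.
\end{lemma}

\pf The relations defining $E(\Delta\Psi,\sigma\Psi')$ are the block rows
$$(X_1,\sigma X)=\big(R_1\Psi+(\sigma R)\partial\Psi-(\sigma\Psi')C_1,\;\;\sigma(R\Psi-\Psi'C)\big).$$
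The bijection $(X_1,\sigma X)\mapsto\left[\begin{smallmatrix}X\\\partial X-X_1\end{smallmatrix}\right]$ takes them to
$$\begin{bmatrix}R\\\partial R-R_1\end{bmatrix}\Psi-(\Delta\Psi')\begin{bmatrix}C\\\partial C-C_1\end{bmatrix}.$$
Also $\sigma\Psi'$ is equivalent to $\Psi'$, by scaling rows and columns. Hence $E(\Delta\Psi,\Psi')\cong E(\Psi,\Delta\Psi')$, where all labels of $\Delta\Psi'$ are lowered by one. Applying this $b$ times gives
$$E(\Psi_b,\Psi_{b'})\cong E\big(y^{(d)},\Delta^{2h}(y^{(d)})\big),$$
where the first matrix has row label $h$ and the second has row labels $0,\ldots,2h$.

The right side consists of columns with entries in $\cO y^{(d+h-k)}$ in the rows labeled $k$, modulo relations. As $h\leq d$, taking coefficients identifies these columns with $M=V_{2h}$. Let $x\in M$ have degree $a\leq h$, and suppose that $\qb{d+h-a}{h-a}$ is a unit. By (\ref{units}) this is automatic if $a\geq1$. Taking $R=xy^{(h-a)}$ shows that $x$ is a relation. Taking $C=\Delta^{2h}(y^{(h-a)})x$ shows that $\Delta^{2h}(y^{(d+h-a)})x$ is a relation. By (\ref{Delta}) and the identity $-aj=\binom j2+\binom a2-\binom{a+j}2$, the latter is a unit multiple of $q^{-\binom{\deg}2}Tx$.

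By Lemma \ref{flag}, or trivially if $h=0$, the quotient is generated by $M_0\cong\cO$. If $\qb{d+h}h$ is a unit then $M_0$ consists of relations too. \eprf

\noindent{\bf Proof of Theorem \ref{rigid}.} Put $\Psi=\Psi_g\oplus Q^+$ and $\Psi'=\Omega\oplus Q^-$. Recording a row label $k$ by $z^{2k-g}$ shows that they have the same labels. The row labels $0$ and $g$ occur once each, and all others lie strictly between. Call the position with labels $(0,d+g)$ the {\em corner}. The matrices supported at the corner are stable under multiplication by graded $R$ on the left and graded $C$ on the right. Let $\cZ$ be the module of all graded matrices with the labels of $\Psi$, modulo these. We proceed in four steps.

(i) {\em The map $(R,C)\mapsto R\Psi-\Psi C$ is onto $\cZ/\ell\cZ$.} By Lemma \ref{ext} and (\ref{units}), $E(\Psi,\Psi)=E(\Psi_g,\Psi_g)$. This is zero unless $\ell$ divides $\qb{d+g}g$. In that case the corner coefficient of $R\Psi-\Psi C$ is divisible by $\ell$, because $\Psi$ is triangular. As $E(\Psi,\Psi)$ is cyclic, the image modulo $\ell$ is exactly the hyperplane of matrices with zero corner. This maps onto $\cZ/\ell\cZ$.

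(ii) {\em The same holds for $\Psi'$.} We have $E(Q^-,Q^-)=0$ by Lemma \ref{ext}. In the $\Omega$ block, diagonal $R$ and $C$ produce arbitrary values in the three positions other than the corner.

Consider $R\Omega-Q^-C$. Its first column can be made arbitrary with $R$, by the second case of (\ref{units}). Its second column can then be corrected with the second column of $C$, because $Q^-$ is triangular and the first case of (\ref{units}) applies to its diagonal. So $E(\Omega,Q^-)=0$. In the same way, the second row of $RQ^--\Omega C$ can be made arbitrary with $C$, and its first row can be corrected with the first row of $R$. So $E(Q^-,\Omega)=0$.

(iii) Modulo $\ell$, the invertible pairs $(R,C)$ form the unit group of a finite dimensional algebra over $\overline\F_\ell$. This group acts on $\cZ/\ell\cZ$ by $X\mapsto RXC^{-1}$. By (i) and (ii), the orbit maps of $\Psi$ and $\Psi'$ have surjective differentials. Each orbit therefore contains a dense open set, so the two orbits coincide.

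It follows that the linear map $(R,C)\mapsto R\Psi-\Psi'C\in\cZ$ is surjective modulo $\ell$, and has an invertible pair in its kernel modulo $\ell$. Being surjective modulo $\ell$, it is split surjective, so this pair lifts to the kernel. The lift is invertible. Thus $\Psi$ is equivalent to $\Omega'\oplus Q^-$, where $\Omega'$ differs from $\Omega$ at most in the corner.

(iv) Comparing determinants shows that $\det\Omega'$ is a unit multiple of $(y^{(d)})^2$. If $g<P(d)$, then $y^{(d+g)}$ is a unit multiple of $y^{(d)}y^{(g)}$. A column operation clears the corner, and the determinant shows that rescaling the second column then gives $\Omega$. If $g=P(d)$, then $\qb dg$ is a unit, so the entry $y^{(d-g)}$ clears its row and column. Both $\Omega$ and $\Omega'$ are then equivalent to
\begin{equation}\label{anti}
\mat0{(y^{(d)})^2/y^{(d-g)}}{y^{(d-g)}}0.
\end{equation}
In either case $\Omega'$ is equivalent to $\Omega$. \eprf

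\section{Smith form of the blocks}

In this section $\phi:\Z\to\cO$ is any sequence satisfying
\begin{equation}\label{lip}
v(\phi(i)-\phi(j))\geq\nu(i-j)\quad\text{for all }i,j,
\end{equation}
and $c\in\frac12\Z$ is fixed.

\begin{theorem}\label{blocks}
Let $\sum_bn_b\zeta^b=\sum_\lambda m_\lambda\Theta_\lambda$, where the $n_b$ are nonnegative integers and $b\equiv2c\pmod2$ throughout. Let $L$ be the direct sum, over $b$, of $n_b$ copies of the operator $U+\phi(c-b/2+\deg)$ on $V_b$. Then $m_\lambda\geq0$ and
$$\coker L\cong\cO\otimes_{\Z_\ell}\bigoplus_\lambda T(\lambda,c)^{m_\lambda}.$$
\end{theorem}

\begin{lemma}\label{prelim}
(i) Every $\zeta^b$ is a nonnegative integral combination of the $\Theta_\lambda$.

(ii) If $P_*$ is finite, then it is a place, and $v(\phi(i))$ is finite and has period $P_*$.
\end{lemma}

\pf (i) We show by induction on the number of terms of $\lambda$ that $\Theta_\lambda Z_P$ is such a combination, for every place $P\leq P(\lambda)$. The case $P=1$ gives the assertion. If $P<P(\lambda)$ the product is $\Theta_{\lambda+P}$. Let $P=P(\lambda)$ and let $g$ be the last term of $\lambda$. If $\lambda=g$ the product is $\chi_{g+P}+\chi_{g-P}$. Otherwise it is $\Theta_{\lambda-g}(Z_{g+P}+Z_{g-P})$. Each of these two summands is a $\Theta$ or twice a $\Theta$, except when $g+P$ is the next place, and then the induction hypothesis applies.

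(ii) An integer $j$ that is not a place is a sum $j'+j''$ of positive integers without a carry, and then $v((j)_q!)=v((j')_q!)+v((j'')_q!)$. So $P_*$ is a place, by minimality. If $v(\phi(i_0))\geq\nu(P_*)$ for some $i_0$, then $v(\phi(i))\geq\min\{\nu(i-i_0),\nu(P_*)\}$ for all $i$. These bounds add up to $v((P_*)_q!)$ over any $P_*$ consecutive integers, a contradiction. So $v(\phi(i))<\nu(P_*)$ for all $i$, and (\ref{lip}) gives periodicity. \eprf

We may assume that $\phi$ has no zeros. For if it has one then $P_*=\infty$, and we add to $\phi$ constants outside $-\phi(\Z)$ whose valuations tend to infinity. This preserves (\ref{lip}), the new $P_*$ tends to infinity, and the exponents on both sides of Theorem \ref{blocks} tend to their values for $\phi$.

Take $y_i=\ell^{v(\phi(i))}$ in Lemma \ref{prod}. Scaling rows and columns by units turns $U+\phi(a+\deg)$ into $L_a$. Also, Lemma \ref{prod} shows that $F(a,a+j)/(j)_q!$ has entries in $\cO$ for $0\le j<P_*$.

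We regard a list of exponents as an element of the free abelian group on symbols $\cy e$, $e\in\Z$. For $d\geq1$ and $b+d-1\equiv2c\pmod2$, let $S(d,\zeta^b)$ be the list of exponents of
$$F(x,x+d)/(d-1)_q!\quad\text{on }V_b,\qquad x=c-(b+d-1)/2.$$
Extend $S(d,f)$ linearly in $f$. Polynomials $f$ are always assumed to have the required parity, and $f(1)$ denotes the value at $z=1$. Our task is to compute $S(1,\Theta_\lambda)$.

Given $b$ and $x$, we {\em evaluate} a graded matrix by replacing $y^{(j)}$, in a row labeled $i$, by the operator $F(x+i,x+i+j)/(j)_q!$ on $V_b$. Evaluation is multiplicative. On $V_{b+1}$ the operator $L_a$ is $\left[\begin{smallmatrix}L_a&0\\I&qL_{a+1}\end{smallmatrix}\right]$, so evaluating $\Delta\Psi$ on $V_b$ is the same as evaluating $\Psi$ on $V_{b+1}$. The matrices that give the equivalence in Theorem \ref{rigid}, and their inverses, involve $y^{(j)}$ only for $j\leq g$. Hence, for a term $g\leq P(d)$ with $g<P_*$,
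\begin{equation}\label{key}
\begin{array}{c}S(d,Z_g\zeta^b)\text{ is the list of exponents of }(d)_q\,\Omega,\\
\text{evaluated on $V_b$ at }x=c-(b+g+d-1)/2.\end{array}
\end{equation}

The next lemma handles the leading term of $\lambda$.

\begin{lemma}\label{lead}
If $d\leq P_*$ is a term then
$$S(1,\chi_df)=S(d,f)+f(1)\sum_{j=1}^{d-1}\cy{\nu(j)}.$$
\end{lemma}

\pf This is trivial for $d=1$. Suppose that it holds for all terms up to $d<P_*$. The next term is $d+g$, where $g=P(d)$. Since $\nu(d\pm j)=\nu(j)$ for $0<j<g$, the element $(d)_q(y^{(d)})^2/y^{(d-g)}$ is a unit multiple of $(d+g)_q\,y^{(d+g)}$. If $d>g$ then $\nu(d-g)=\nu(d)$. So (\ref{anti}) and (\ref{key}) give
$$S(d,Z_gf)=S(d+g,f)+\begin{cases}S(d-g,f)&\text{if }d>g,\\f(1)\cy{\nu(g)}&\text{if }d=g.\end{cases}$$
Now apply the induction hypothesis to $\chi_{d+g}f=\chi_dZ_gf-\chi_{d-g}f$, where $\chi_0=0$. The result follows because $\nu(j+g)=\nu(j)$ for $0<j<d$. \eprf

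The remaining terms are handled by the following lemma, which is the source of (\ref{minmax}).

\begin{lemma}\label{step}
Let $g<P_*$ be a term with $P(g)<P(d)$, and let $f$ have degree less than $P(g)$ in $\zeta$. Then $S(d,Z_gf)$ is the sum of the images of $S(d+g,f)$ and $S(d-g,f)$ under the respective linear maps
$$\cy e\mapsto\cy{\max\{\kappa(d),e\}},\qquad\cy e\mapsto\cy{\min\{\kappa(d),\,e+\nu(d)-\nu(g)\}}.$$
\end{lemma}

\pf We may take $f=\zeta^b$ with $b<P(g)$. Let $x$ be as in (\ref{key}) and $a$ as in (\ref{kappa}). Then $a=\lceil x+(b+g)/2\rceil$, so $x+b\leq a\leq x+g$. Put
$$\tau=\Phi(a,a+d),\qquad\gamma=(d)_q(d-1)_q\cdots(d-g+1)_q,$$
and note that $v(\gamma)=\nu(d)+v((g-1)_q!)$. For $\alpha,\beta\in\{0,1\}$ define
$$X_{\alpha\beta}=\gamma^{-1}\tau^{\alpha-\beta}F(x+\alpha d,\;x+g+\beta d).$$
We claim that the differences of these four matrices have entries in $\cO$.

Consider the component from degree $k$ to degree $k+j\leq b$, and put $m=g+(\beta-\alpha)d$. By Lemma \ref{prod}, the coefficient of $U^{(j)}$ in $\gamma X_{\alpha\beta}$ is
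\begin{equation}\label{coef}
(m)_q\cdots(m-j+1)_q\;q^{k(m-j)}\;\cdot\prod_{i=x+k+j}^{a-1}y_{i+\alpha d}\prod_{i=a}^{x+k+g-1}y_{i+\beta d}.
\end{equation}
The index $i$ runs over an interval $I$ of $g-j\ge1$ integers. The first $j$ factors have valuations $\nu(g),\nu(1),\ldots,\nu(j-1)$, none of which exceeds $\nu(g)$. There are two cases.

(a) $y_{i+d}=y_i$ for all $i\in I$. The product of the $y$'s is independent of $\alpha,\beta$, and is divisible by $(g-j)_q!$. Each other factor of (\ref{coef}) is independent of $\alpha,\beta$ modulo $(d)_q$. For $j=0$ this already shows that the differences are divisible by $\gamma$. For $j\geq1$, changing one factor at a time shows that they are divisible by $(d)_q(j-1)_q!(g-j)_q!$. This is a unit multiple of $\gamma$, since $j-1$ and $g-j$ add without a carry.

(b) $y_{i_0+d}\neq y_{i_0}$ for some $i_0\in I$. By (\ref{lip}), both have valuation at least $\nu(d)$. Again by (\ref{lip}), $y_i$ and $y_{i+d}$ have valuation at least $\nu(i-i_0)$ for the other $i\in I$. So the product of the $y$'s is divisible by $(d)_q(u)_q!(u')_q!$, for some $u,u'\ge0$ with $u+u'+1=g-j$. For a place $P$, the number $\lfloor(u+u'+1)/P\rfloor-\lfloor u/P\rfloor-\lfloor u'/P\rfloor$ is at most $1$, and is $0$ if $P>P(g)$. Hence (\ref{leg}) gives
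$$v\big((u)_q!(u')_q!\big)\geq v((g-j)_q!)-\nu(g).$$
The first $j$ factors of (\ref{coef}) have total valuation $v((g)_q!)-v((g-j)_q!)$. So (\ref{coef}) is itself divisible by $\gamma$. This proves the claim.

We have $X_{01}=X_{00}X_{10}^{-1}X_{11}$. The matrix in (\ref{key}) is $\tau'Y$, where $\tau'=\tau/(d-1)_q!$ has valuation $\kappa(d)$, and
$$Y=\mat{X_{00}X_{10}^{-1}}0{X_{10}^{-1}}{X_{10}^{-1}X_{11}},\qquad
Y^{-1}=\mat{X_{11}X_{01}^{-1}}0{-X_{01}^{-1}}{X_{01}^{-1}X_{00}}.$$
Now
$$\mat I{X_{10}-X_{00}}0I\;Y\;\mat I{X_{10}-X_{11}}0I=\mat I{X_{10}-X_{01}}{X_{10}^{-1}}I.$$
The negative exponents of a matrix $M$ of size $N$ are determined by the module $(M\cO^N+\cO^N)/\cO^N$, so adding a matrix over $\cO$ does not change them. By the claim, $Y$ therefore has the same negative exponents as $X_{10}^{-1}$. Up to signs, $Y^{-1}$ is obtained from $Y$ by exchanging the subscripts $0$ and $1$. So the same argument shows that $Y$ has the same positive exponents as $X_{01}$.

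The exponents of $\tau'X_{10}^{-1}=(d)_qF(x+g,x+d)/(d-g)_q!$ are those in $S(d-g,\zeta^b)$, increased by $\nu(d)-\nu(g)$. The exponents of $\tau'X_{01}$ are those in $S(d+g,\zeta^b)$, because $\gamma\,(d-1)_q!$ is a unit multiple of $(d+g-1)_q!$. Thus the two sides of the asserted identity have the same entries below $\kappa(d)$ and the same entries above $\kappa(d)$. Both have $2^{b+1}$ entries, so they are equal. \eprf

\noindent{\bf Proof of Theorem \ref{blocks}.} By Lemma \ref{prelim}(i), $m_\lambda\geq0$. The list of exponents of $L$ is $\sum_\lambda m_\lambda S(1,\Theta_\lambda)$, so we must show that $S(1,\Theta_\lambda)$ lists the summands of $T(\lambda,c)$.

Let $\lambda<P_*$. By Lemma \ref{lead},
$$S(1,\Theta_\lambda)=S(\lambda_0,Z_{\lambda_1}\cdots Z_{\lambda_k})+2^k\sum_{j=1}^{\lambda_0-1}\cy{\nu(j)}.$$
For $i=1,\ldots,k$ in turn, apply Lemma \ref{step} with $d=d_{i-1}$, $g=\lambda_i$ and $f=Z_{\lambda_{i+1}}\cdots Z_{\lambda_k}$. This is allowed because $P(d_{i-1})=P(\lambda_{i-1})$ and $\lambda_{i+1}+\cdots+\lambda_k<P(\lambda_i)$. At the end we reach $S(d_k,1)=\cy{\kappa(d_k)}$. This gives (\ref{minmax}) and (\ref{T}).

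Let $\lambda\geq P_*$. As $P_*$ is a place, it divides $\lambda_0$. So $\Theta_\lambda=\chi_{P_*}f$ with $f\in\Z[\zeta]$ and $f(1)=2^k\lambda_0/P_*$. By Lemma \ref{prelim}(ii), the diagonal entries of $F(x,x+P_*)$ all have the same valuation, which is less than $v((P_*)_q!)$. By Lemma \ref{prod}, the other entries are divisible by $(P_*)_q!$. Hence $S(P_*,f)=f(1)\cy{\kappa(P_*)}$, and Lemma \ref{lead} gives (\ref{Tstar}). \eprf

\section{Critical groups and Smith groups}

\noindent{\bf Proof of Theorems \ref{cube}, \ref{polar} and \ref{shift}.} We treat the primes separately.

(i) Let $\ell\neq p$. The sequence $\phi(i)=\mu-\theta^{(n)}_i$ satisfies (\ref{lip}). A block $H_n(j,b)$ of weight $s^\delta\zeta^b$ has $j=c-b/2$ with $c=(n+\delta)/2$, and $\mu I-H_n(j,b)$ is similar to $U+\phi(j+\deg)$. So Theorems \ref{dec} and \ref{blocks}, applied for each $\delta$, give $\Z_\ell\otimes\coker(\mu I-A)$.

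For $\mu=\theta_0$ we have $\phi(i)=(i)_q(1+tq^{n-i})$. Here $P_*=\infty$, since $q$-binomial coefficients are $\ell$-adic integers. The eigenvalue $\theta_0$ is simple, so the cokernel is $\Z\oplus K(A)$.

(ii) Consider the prime $p$ when $t>1$. Then $\theta_0\equiv0$ and $\theta_k\equiv-1\pmod p$ for $1\le k\le n$. For $\mu\in\{0,\theta_0\}$ the matrix $\mu I-A$ therefore has corank one modulo $p$, and its cokernel over $\Z_p$ is $\Z_p/(\mu-\theta_0)$. This is $\Z/t\Z$ for $\mu=0$ and $\Z_p$ for $\mu=\theta_0$.

(iii) Consider the prime $p$ when $t=1$. The right kernel of $\theta_0I-A$ is spanned by the all ones vector. The left kernel is spanned by the all ones vector for $D_n$, and by the vector with entries $q^{\binom{\dim X}2}$ for $M_q(n)$ (see \ci{gs}). In both cases this vector has an entry $1$, and its entries add up to $\prod_{k=0}^{n-1}(1+q^k)$. The adjugate of $\theta_0I-A$ is, up to sign, $|K(A)|$ times the product of the two kernel vectors. Taking its trace shows that the product of the nonzero eigenvalues is
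$$|K(A)|\prod_{k=0}^{n-1}(1+q^k).$$
All these eigenvalues are prime to $p$, except possibly the simple eigenvalue $2(n)_q$. Its factor $2$ is accounted for by $1+q^0$. So $p$ does not divide $|K(A)|$. \eprf

\begin{example}
Take $M_2(4)$ and $\ell=3$. The places are $1,2,6,\ldots$ and $G_4=\Theta_5+13\Theta_3+7\Theta_1$. The values $\phi(0),\ldots,\phi(4)$ are $0,9,15,21,30$, so $\kappa(1),\ldots,\kappa(5)$ are $1,2,3,4,\infty$. From $5=4+1$ and $3=2+1$ we get
$$T(5,2)=\cy\infty\oplus\cy4\oplus\cy1^2,\qquad T(3,2)=\cy3\oplus\cy2,\qquad T(1,2)=\cy1.$$
The $3$-part of $K(M_2(4))$ is $(\Z/3)^9\oplus(\Z/9)^{13}\oplus(\Z/27)^{13}\oplus\Z/81$.
\end{example}

For odd $q$ the graphs $B_n$ and $C_n$ have the same intersection numbers, and hence the same spectrum. Their critical groups can differ, but at one prime only.

\begin{corollary}
Let $q$ be odd. The critical groups of the dual polar graphs $B_n$ and $C_n$ have isomorphic odd parts. If $n$ is even, their $2$-parts are not isomorphic.
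\end{corollary}

\pf The polynomials $\Pi_r$ of the two types differ only in that $s\zeta$ replaces $1+s^2$. The corresponding $2\times2$ block has eigenvalues $\pm q^m-1$, so it is diagonalizable for odd $\ell\ne p$. By Lemma \ref{red}, the two adjacency matrices are then similar. Both $p$-parts are trivial.

Let $\ell=2$. All $\phi(i)$ are even and $U^2\equiv0\pmod2$. So a block of the Laplacian on $V_b$ has rank $2^{b-1}$ modulo $2$ if $b\geq1$, and rank $0$ if $b=0$. The number of blocks with $b=0$ is the value of $\cX_n$ at $s=1$, $\zeta=0$. Each summand of this value is at least as large in type $C_n$ as in type $B_n$. For even $n$ the summand $r=n$ is strictly larger. Hence the two Laplacians have different ranks modulo $2$. \eprf

\end{document}
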